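\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Convergence of Kernel Herding beyond the Monte Carlo Rate\\ on Bounded Domains, with Estimated Hyper-parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kernel herding is a greedy method for constructing equal-weight quadrature rules. It is observed to outperform random sampling, but for infinite-dimensional kernels the general theory gives only the Monte Carlo rate $N^{-1/2}$. We prove a worst-case error of order $N^{-1/2-\beta}$, with $\beta>0$, for every kernel whose native space is a Sobolev space, in every dimension and for every smoothness. The analysis (i) needs no symmetry of the kernel or the domain, and covers bounded Lipschitz domains as well as many fractals; (ii) allows any doubling target measure, including those with discontinuous, vanishing or unbounded densities; and (iii) is uniform over compact sets of hyper-parameters, which may therefore be learnt from data. Under the same assumptions, the variant of herding with exact line search is never faster than Monte Carlo.
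\end{abstract}

\section{Introduction}

A basic task in uncertainty quantification is to replace a probability measure $\pi$, such as a Bayesian posterior, by $N$ equally weighted points. When each point costs a run of an expensive model, the error $N^{-1/2}$ of independent sampling is often too large. {\em Kernel herding} \cite{welling,cws} chooses the points one at a time. Each new point minimises the kernel potential of the difference between the existing points and the target. The result is judged by the worst-case integration error over the unit ball of the native space of the kernel, also called the maximum mean discrepancy.

Chen, Welling and Smola \cite{cws} proved the rate $N^{-1}$ under an interior point condition. Bach, Lacoste-Julien and Obozinski \cite{blo} then showed that this condition never holds for a continuous kernel on a compact subset of $\R^d$ with an infinite-dimensional native space. They identified herding as a conditional gradient method, which gives the rate $N^{-1/2}$. They also observed that herding is faster than this in experiments, and faster than its line search variant, and noted that the theory explains neither observation. Whether herding beats Monte Carlo for the infinite-dimensional kernels used in practice has since been a standing question. The rate $N^{-1/2}$ is still the one available in the detailed analysis \cite{pronzato} and in recent applications \cite{ap}. An example in \cite{grunewalder} shows that the fast rate can fail for a continuous kernel on $[0,1]$.

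The known improvements concern special kernels in one dimension, with uniform target. For certain periodic kernels and initial points, the greedy rule reproduces van der Corput sequences \cite{pausinger}; see also \cite{wkp}. Steinerberger \cite{steinerberger} passed the square root barrier, along a subsequence, for the integrated discrepancy of the greedy sequence of Kritzinger \cite{kritzinger}. Very recently, Denkta\c{s} \cite{denktas} obtained logarithmic growth of the Bernoulli energy of greedy sequences on the circle. There are related results for singular Riesz and Green kernels on spheres \cite{bkms}. Faster rates can also be sought by changing the algorithm, for instance by optimising the weights \cite{hd} or by randomised thinning \cite{dm}. We know of no published bound $o(N^{-1/2})$ for herding itself with an infinite-dimensional kernel on a domain of dimension $d\ge2$.

Our approach is taken from Teckentrup's analysis of Gaussian process regression with estimated hyper-parameters \cite{teckentrup}. That analysis uses nothing about the kernel except that its native space is a Sobolev space. The error is controlled by a sampling inequality for functions with scattered zeros \cite{nww05,nww06}, and the hyper-parameters enter the constants only through the smoothness and the norm equivalence. In regression, the function with many zeros is the interpolation error. Herding does not interpolate, so such functions have to be constructed. We obtain them as differences of proximal points of the herding potential, which change sign between the supports of two accurate quadrature measures. A sampling inequality for these differences links consecutive time scales of the algorithm, and the hole-filling argument of Widman \cite{widman} turns this link into a power gain.

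\subsection{Our Contributions}
\begin{enumerate}
\item We prove that herding converges at the rate $N^{-1/2-\beta}$, with $\beta>0$, for all kernels with a Sobolev native space and all doubling targets on bounded Lipschitz domains (Theorem \ref{thm:main}). The result allows any initialisation, any tie-breaking rule and inexact minimisation. The exponent we obtain is small, and we do not claim that it is sharp.
\item We show that the rate persists when the variance, correlation length and smoothness of a Mat\'ern kernel are repeatedly re-estimated within a compact set (Theorem \ref{thm:hyper}).
\item We show that the error with exact line search is never $o(N^{-1/2})$ (Theorem \ref{thm:line}). Equal weights are thus better than line search by a power of $N$, along a subsequence.
\end{enumerate}

\subsection{Paper Structure}
Section \ref{sec:herding} describes the algorithm and the assumptions. Section \ref{sec:error} contains the sampling inequality and the main error bound. Section \ref{sec:hyper} treats estimated hyper-parameters, and section \ref{sec:line} treats line search. Section \ref{sec:dis} discusses the results and what remains open.

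\section{Kernel Herding}\label{sec:herding}

\subsection{Set-up}
Let $U\subseteq\R^d$ be compact, and let $\pi$ be a Borel probability measure on $U$. Let $k$ be a continuous positive definite kernel on $U$, with native space (reproducing kernel Hilbert space) $H$, inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. For a probability measure $\rho$ on $U$, put
\[
z(\rho):=\int_U k(\cdot,y)\dd(\rho-\pi)(y)\in H,\qquad e(\rho):=\|z(\rho)\|,\qquad R:=\max_\rho e(\rho).
\]
Since $\langle f,z(\rho)\rangle=\int f\dd(\rho-\pi)$, the number $e(\rho)$ is the worst-case integration error over the unit ball of $H$.

Given $g_0\in H$ and tolerances $\varepsilon_n\ge0$, a {\em herding sequence} is any sequence $x_1,x_2,\dots$ in $U$ with
\begin{equation}\label{eq:herding}
g_n(x_{n+1})\le\min_U g_n+\varepsilon_n,\qquad g_{n+1}=g_n+z(\delta_{x_{n+1}}),\qquad n\ge0.
\end{equation}
Exact herding has $\varepsilon_n\equiv0$. The usual initialisations are $g_0=0$ and $g_0=-\int k(\cdot,y)\dd\pi(y)$. If $k(x,x)$ is constant, the second gives greedy minimisation of the worst-case error \cite{cws}. The empirical measure $\mu_N:=N^{-1}\sum_{n=1}^N\delta_{x_n}$ satisfies $Nz(\mu_N)=g_N-g_0$, so our task is to bound $E_N:=\|g_N\|^2$.

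For $m\ge0$ and $g\in H$, define
\begin{equation}\label{eq:Fm}
F_m(g):=\max_\rho\Big(-\langle g,z(\rho)\rangle-\frac m2e(\rho)^2\Big),
\end{equation}
where $\rho$ ranges over the probability measures on $U$. The maximum is attained, by weak compactness and the continuity of $k$. The choice $\rho=\pi$ shows that $F_m\ge0$. Moreover, $F_m$ is non-increasing in $m$, and $F_0(g)=\int g\dd\pi-\min_Ug\le R\|g\|$. The following estimate is the source of the classical rate $N^{-1/2}$.

\begin{proposition}\label{prop:classical} (cf.\ \cite{cws,blo}) Every herding sequence satisfies
\[
E_N+2\sum_{n<N}F_0(g_n)\le E_0+NR^2+2\sum_{n<N}\varepsilon_n .
\]
\end{proposition}
\begin{proof}
We have $\langle g_n,z(\delta_{x_{n+1}})\rangle\le\varepsilon_n-F_0(g_n)$. Hence $E_{n+1}\le E_n-2F_0(g_n)+2\varepsilon_n+R^2$, and we sum over $n$.
\end{proof}

\subsection{Domains, Targets and Kernels}
We write $B(x,r)$ for the open Euclidean ball. The space $H^\tau(\R^d)$ has squared norm $\int(1+|\omega|^2)^\tau|\widehat g(\omega)|^2\dd\omega$. The space $H^\tau(U)$ consists of the restrictions to $U$, normed by the smallest norm of an extension. Fix $d/2<\tau_-\le\tau_+<\infty$, and let $\ell:=\lceil\tau_+\rceil$.

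\begin{assumption}\label{ass} There are constants $C_U,C_\pi,C_k\ge1$ such that
\begin{itemize}
\item[(a)] $\sup_{B(x,r)}|P|\le C_U\sup_{B(x,r)\cap U}|P|$ for all $x\in U$, $0<r\le1$ and polynomials $P$ of degree at most $\ell$,
\item[(b)] $0<\pi(B(x,2r))\le C_\pi\,\pi(B(x,r))$ for all $x\in U$ and $r>0$,
\item[(c)] $H=H^\tau(U)$ for some $\tau\in[\tau_-,\tau_+]$, and $C_k^{-1}\|g\|\le\|g\|_{H^\tau(U)}\le C_k\|g\|$ for all $g\in H$.
\end{itemize}
\end{assumption}

Assumption (a) holds whenever each set $B(x,r)\cap U$ contains a ball of radius proportional to $r$. It therefore covers cubes, balls and the closures of all bounded Lipschitz domains. It also holds for Ahlfors regular sets of dimension greater than $d-1$ \cite[Chapter II]{jw}, such as the Sierpi\'nski gasket.

Assumption (b) says that $\pi$ is doubling. On a Lipschitz domain, it holds for every measurable density bounded above and below. This includes the posterior of a Bayesian inverse problem with uniform prior and continuous log-likelihood. Products of Beta distributions on the cube and the natural measures on the fractals above are also doubling.

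Assumption (c) is the kernel assumption of \cite{teckentrup}. It holds for the Mat\'ern kernel with hyper-parameters $\theta=\{\sigma^2,\lambda,\nu\}$, whose Fourier transform is
\begin{equation}\label{eq:matern}
\widehat k(\theta;\omega)=\sigma^2\frac{\Gamma(\nu+d/2)}{\Gamma(\nu)\pi^{d/2}}\frac{\lambda^d}{(1+\lambda^2|\omega|^2)^{\nu+d/2}}.
\end{equation}
(In this formula only, $\pi$ is the number.) Indeed, the native space norm on $\R^d$ is the $L^2$-norm of $\widehat g$ with weight proportional to $1/\widehat k$, and the native space on $U$ is its restriction \cite[Chapter 10]{wendland}. So (c) holds with $\tau=\nu+d/2$, and a single $C_k$ serves for all $\theta$ in a compact subset of $(0,\infty)^3$. Assumption (c) also covers Wendland kernels, and the non-stationary kernels obtained from these by smooth changes of variables and smooth positive variance functions.

\section{Error Analysis of Kernel Herding}\label{sec:error}
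The main result of this section is Theorem \ref{thm:main}. Throughout, Assumption \ref{ass} holds, and $c$ and $C$ denote positive constants depending only on $d$, $\tau_\pm$, $C_U$, $C_\pi$, $C_k$ and $\diam U$. We set
\[
\nu:=\tau-\tfrac d2,\qquad\gamma:=\tfrac12\min\{1,\tau_--\tfrac d2\},\qquad\kappa:=2\log_2C_\pi+2\tau_+-d,\qquad\alpha:=\frac{2\gamma}\kappa\in(0,\tfrac12].
\]
By the Sobolev embedding theorem, $R\le C$ and
\begin{equation}\label{eq:holder}
|g(x)-g(y)|\le C\|g\|\,|x-y|^\gamma,\qquad g\in H,\quad x,y\in U.
\end{equation}

\subsection{A Sampling Inequality for Measures}
We first record two standard facts, in a form that is uniform in $\tau$. Fix $\varphi\in C_c^\infty(B(0,1))$ with $0\le\varphi\le1$ and $\varphi=1$ on $B(0,1/2)$, and let $\varphi_{x,r}:=\varphi((\cdot-x)/r)$.

\begin{lemma}\label{lem:sobolev} Let $B_l=B(y_l,r_l)$, with $r_l\le1$, be finitely many balls, with no point lying in more than $M$ of them.
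\begin{itemize}
\item[(i)] For real numbers $c_l$, we have $\|\sum_lc_l\varphi_{y_l,r_l}\|_{H^\tau(\R^d)}^2\le CM\sum_lc_l^2r_l^{-2\nu}$.
\item[(ii)] For $q\in H^\tau(\R^d)$ there are polynomials $P_l$ of degree at most $\ell$ such that
\[
\sum_lr_l^{-2\nu}a_l^2\le CM\|q\|_{H^\tau(\R^d)}^2,\qquad a_l:=\sup_{B_l}|q-P_l|+r_l^\gamma[q-P_l]_{C^\gamma(B_l)},
\]
where $[\cdot]_{C^\gamma}$ is the H\"older seminorm.
\end{itemize}
\end{lemma}
\begin{proof}
For $s\in\{0,\ell\}$, differentiation and the bounded overlap give $\|\sum_lc_l\varphi_{y_l,r_l}\|_{H^s}^2\le CM\sum_lc_l^2r_l^{d-2s}$. Part (i) follows by complex interpolation of weighted $L^2$ spaces \cite[Chapter 5]{bl}.

For (ii), let $B=B(0,1)$, and let $\Pi$ be the orthogonal projection in $L^2(B)$ onto the polynomials of degree at most $\ell$. Put $T_lq:=(I-\Pi)\,q(y_l+r_l\,\cdot)$. For $s\in\{\tau_-,\ell\}$, the Bramble--Hilbert lemma (see \cite{ds} for fractional $s$) and scaling give
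\[
\|T_lq\|_{H^{\tau_-}(B)}\le Cr_l^{s-d/2}|q|_{H^s(B_l)},
\]
with the Sobolev--Slobodeckij seminorm on the right. Hence $\sum_lr_l^{d-2s}\|T_lq\|_{H^{\tau_-}(B)}^2\le CM\|q\|_{H^s(\R^d)}^2$ for these two values of $s$, and by interpolation for $s=\tau$. Finally, $H^{\tau_-}(B)$ embeds into $C^\gamma(\overline B)$.
\end{proof}

To a ball with centre $x\in U$ we attach the weight $W(x,r):=\pi(B(x,r))^2r^{2\nu}$. Let $L\ge1$. Iterating assumption (b) gives
\begin{equation}\label{eq:W}
W(y,t)\ge c_L(t/r)^\kappa\,W(x,r)\qquad\text{for }x,y\in U,\quad|x-y|\le Lr,\quad0<t\le Lr,
\end{equation}
where $c_L$ also depends on $L$. Taking $r=1+\diam U$ shows that $W(y,t)\ge ct^\kappa$ for $t\le1$.

We call a ball $B(x,r)$, with $x\in U$ and $0<r\le1$, {\em bad} for a probability measure $\rho$ if
\[
\Big|\int\varphi_{x,r}\dd(\rho-\pi)\Big|\ge\frac12\int\varphi_{x,r}\dd\pi .
\]
Such a ball is bad if it misses $\supp\rho$. If it is not bad, then $\rho(B(x,r/2))\le\frac32\pi(B(x,r))$. The next lemma is the familiar bump function argument; compare \cite{bdssww,ks}.

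\begin{lemma}\label{lem:bad} Let $B(y_l,r_l)$ be finitely many balls that are bad for $\rho$, with no point lying in more than $M$ of them. Then $\sum_lW(y_l,r_l)\le CMe(\rho)^2$. In particular, every bad ball has radius at most $Ce(\rho)^{2/\kappa}$.
\end{lemma}
\begin{proof}
Let $\Sigma:=\sum_lW(y_l,r_l)$ and $f:=\sum_l\pm\pi(B(y_l,r_l))\,r_l^{2\nu}\varphi_{y_l,r_l}$, with the signs of $\int\varphi_{y_l,r_l}\dd(\rho-\pi)$. By (b), $\int f\dd(\rho-\pi)\ge\Sigma/(2C_\pi)$. By (c) and Lemma \ref{lem:sobolev}(i), $\|f\|^2\le CM\Sigma$. The claim follows from $\int f\dd(\rho-\pi)\le\|f\|e(\rho)$.
\end{proof}

For $q\in H$ and $x\in U$, define
\[
\osc_\rho q(x):=\max\big\{|q(y)-q(x)|:\ y\in U,\ |y-x|\le\dist(x,\supp\rho)\big\}.
\]
This is upper semicontinuous in $x$ and subadditive in $q$. We say that $q$ {\em separates} $\rho_1$ and $\rho_2$ if there is a number $c_0$ such that $q\ge c_0$ on the support of one of them and $q\le c_0$ on the support of the other. Separation takes the place of the scattered zeros in \cite{nww05}.

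\begin{lemma}\label{lem:sampling} {\em (Sampling inequality)} Let $q\in H$, and let $\mu,\rho,\rho_1,\rho_2$ be probability measures on $U$ whose errors $e(\cdot)$ are all at most $\Delta$.
\begin{itemize}
\item[(i)] For all $x\in U$, we have $\osc_\rho q(x)\le C\|q\|\,e(\rho)^\alpha$.
\item[(ii)] If $q$ separates $\rho_1$ and $\rho_2$, then $\int\osc_\rho q\dd\mu\le C\|q\|\,\Delta^{1-\alpha}e(\rho)^\alpha$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $t(x):=\dist(x,\supp\rho)\le\diam U$. If $t(x)>0$, the ball $B(x,\min\{t(x),1\})$ is bad for $\rho$. So $t(x)\le Ce(\rho)^{2/\kappa}$ by Lemma \ref{lem:bad}, and (i) follows from \eqref{eq:holder}.

For (ii), we call a ball bad if it is bad for one of the four measures. Let $A\ge10$ be a constant, to be fixed in Step 3. By Lemma \ref{lem:bad}, there is $\Delta_0>0$ such that all bad balls have radius at most $1/(2A)$ when $\Delta\le\Delta_0$. If $\Delta>\Delta_0$ or $\Delta=0$, then (ii) follows from (i). We therefore assume $0<\Delta\le\Delta_0$.

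{\em Step 1: a local fill distance.} Choose $0<s_*\le1/(2A)$ with $s_*^{2\nu}\le\Delta^2$, and define on $U$
\[
s(x):=\max\Big\{s_*,\ \sup_{B(y,r)\text{ bad}}\Big(r-\frac{|x-y|}{4A}\Big)\Big\}.
\]
Then $s_*\le s\le1/(2A)$, the function $s$ is $1/(4A)$-Lipschitz, and $B(x,r)$ is not bad if $s(x)<r\le1$. Choose a maximal family of pairwise disjoint balls $B(u_l,s_l)$, with $u_l\in U$ and $s_l=s(u_l)$. The family is finite. By maximality and the Lipschitz bound, the balls $B(u_l,3s_l)$ cover $U$.

Put $B_l^*:=B(u_l,2As_l)$. If two of these balls meet, their radii differ by a factor of at most $3$. A volume comparison then shows that they have overlap at most $M=M(A,d)$. On $B_l^*\cap U$ we have $s\le\frac32s_l$. Hence no ball of radius $2s_l$ centred in $B_l^*\cap U$ is bad, and
\begin{equation}\label{eq:dense}
\text{every point of $B_l^*\cap U$ is within $2s_l$ of each of $\supp\rho$, $\supp\rho_1$ and $\supp\rho_2$.}
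\end{equation}
Since $B(u_l,6s_l)$ is not bad, we also have
\begin{equation}\label{eq:mass}
\mu(B(u_l,3s_l))\le C\pi(B(u_l,s_l)).
\end{equation}

{\em Step 2: two sums.} Let $W_l:=W(u_l,s_l)$, and let $t_l\le2s_l$ be the maximum of $t$ over $U\cap\overline B(u_l,3s_l)$. We claim that
\begin{equation}\label{eq:sums}
\sum_lW_l\le C\Delta^2,\qquad\sum_lW_l\,(t_l/s_l)^\kappa\le Ce(\rho)^2 .
\end{equation}
The indices with $s_l=s_*$ contribute at most $s_*^{2\nu}\le\Delta^2$ to the first sum, by disjointness. For each other index, choose a bad ball $B(y_l,r_l)$ with $r_l-|u_l-y_l|/(4A)\ge s_l/2$. By the Vitali covering lemma, these bad balls have a disjoint subfamily such that each $B(y_l,r_l)$ meets a selected ball $B(y,r)$ with $r\ge r_l$. In that case $s_l\le2r$ and $B(u_l,s_l)\subseteq B(y,(4A+4)r)$. As the balls $B(u_l,s_l)$ are disjoint, the indices assigned to $B(y,r)$ contribute at most
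\[
\pi\big(B(y,(4A+4)r)\big)^2(2r)^{2\nu}\le CW(y,r).
\]
Lemma \ref{lem:bad}, applied to each of the four measures, now gives the first bound.

For the second bound, suppose that $t_l>0$ is attained at $v_l$. The ball $B(v_l,t_l)$ is bad for $\rho$ and lies in $B_l^*$. Thus $\sum_lW(v_l,t_l)\le Ce(\rho)^2$ by Lemma \ref{lem:bad}, and we apply \eqref{eq:W}.

{\em Step 3: the local estimate.} Extend $q$ to $\R^d$ with $\|q\|_{H^\tau(\R^d)}\le C\|q\|$. Let $P_l$ and $a_l$ be given by Lemma \ref{lem:sobolev}(ii) for the balls $B_l^*$, so that
\begin{equation}\label{eq:al}
\sum_ls_l^{-2\nu}a_l^2\le C\|q\|^2 .
\end{equation}
Let $Q:=P_l-c_0$ and $m_l:=\sup_{B_l^*}|Q|$. By (a) and the equivalence of norms on polynomials, there are constants $C_1,C_2$, independent of $A$, with
\[
m_l\le C_1\sup_{B(u_l,As_l)\cap U}|Q|,\qquad\sup_{B_l^*}|\nabla Q|\le\frac{C_2m_l}{2As_l}.
\]
Let $x\in B(u_l,As_l)\cap U$. By \eqref{eq:dense} and separation, there are points of $B_l^*$ within $2s_l$ of $x$ at which $Q\ge-a_l$ and $Q\le a_l$, respectively. Hence $|Q(x)|\le a_l+C_2m_l/A$. Fixing $A:=\max\{10,2C_1C_2\}$ gives $m_l\le2C_1a_l$. It follows that $|q(y)-q(x)|\le Ca_l(|y-x|/s_l)^\gamma$ for all $x,y\in B_l^*$, and so
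\[
\osc_\rho q\le Ca_l(t_l/s_l)^\gamma\qquad\text{on }B(u_l,3s_l)\cap U .
\]

{\em Step 4: summation.} We use \eqref{eq:mass}, then the Cauchy--Schwarz inequality with \eqref{eq:al}, and then H\"older's inequality with $2\gamma=\alpha\kappa$:
\begin{align*}
\int\osc_\rho q\dd\mu&\le C\sum_ls_l^{-\nu}a_l\,W_l^{1/2}(t_l/s_l)^\gamma\le C\|q\|\Big(\sum_lW_l(t_l/s_l)^{2\gamma}\Big)^{1/2}\\
&\le C\|q\|\Big(\sum_lW_l\Big)^{(1-\alpha)/2}\Big(\sum_lW_l(t_l/s_l)^\kappa\Big)^{\alpha/2}.
\end{align*}
An application of \eqref{eq:sums} completes the proof.
\end{proof}

\subsection{Proximal Measures}
The function $F_m$ in \eqref{eq:Fm} is the Moreau envelope of $F_0$. Such envelopes are an established tool for subgradient methods \cite{dd}, of which herding is an instance \cite{welling,blo}. We will use them for all dyadic $m$ at once. If $\rho$ is a maximiser in \eqref{eq:Fm}, then $m\rho$ is the best way of adding mass $m$ in one step, and $p=g+mz(\rho)$ is the resulting potential.

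\begin{lemma}\label{lem:prox} Let $g\in H$ and $m>0$. Let $\rho$ be a maximiser in \eqref{eq:Fm}, and put $p:=g+mz(\rho)$. Then
\begin{itemize}
\item[(i)] $p=\min_Up$ on $\supp\rho$,
\item[(ii)] $me(\rho)^2\le4\big(F_{m/2}(g)-F_m(g)\big)\le4R\|g\|$,
\item[(iii)] for every probability measure $\mu$ on $U$,
\[
\frac{\|g+mz(\mu)\|^2-\|g\|^2}{2m}+F_m(g)=\int\big(p-\min_Up\big)\dd\mu+\frac m2\|z(\mu)-z(\rho)\|^2 .
\]
\end{itemize}
\end{lemma}
\begin{proof}
Differentiating \eqref{eq:Fm} along the segment from $\rho$ to $\delta_x$ gives $p(x)\ge\int p\dd\rho$ for all $x\in U$, which proves (i). For (ii), use $\rho$ as a competitor in $F_{m/2}(g)$, and recall that $0\le F_m\le F_{m/2}\le F_0$. The left-hand side of (iii) equals
\[
\langle g,z(\mu)-z(\rho)\rangle+\frac m2\big(e(\mu)^2-e(\rho)^2\big)=\langle p,z(\mu)-z(\rho)\rangle+\frac m2\|z(\mu)-z(\rho)\|^2,
\]
and $\langle p,z(\mu)-z(\rho)\rangle=\int p\dd\mu-\min_Up$ by (i).
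\end{proof}

Part (i) has the following consequence. If $(\rho,p)$ and $(\rho',p')$ arise from any two pairs $(g,m)$ and $(g',m')$, then
\begin{equation}\label{eq:sep}
p'-p\ \text{ separates $\rho$ and $\rho'$, with }c_0=\min_Up'-\min_Up .
\end{equation}

Now fix a herding sequence. For integers $a,j\ge0$, let $\rho_{a,j}$ and $p_{a,j}$ be as in Lemma \ref{lem:prox}, with $g=g_a$ and $m=2^j$. Let $\mu_{a,j}$ be the empirical measure of the block $x_{a+1},\dots,x_{a+2^j}$. Thus
\[
g_{a+2^j}=g_a+2^jz(\mu_{a,j}),\qquad p_{a,j}=g_a+2^jz(\rho_{a,j}).
\]
We write $\eta_{a,j}:=e(\rho_{a,j})$ and $b_{a,j}:=2^j\eta_{a,j}^2$. The first use of the sampling inequality bounds the error of a block by the errors of the proximal measures at its two ends.

\begin{lemma}\label{lem:block} For all $a,j\ge0$, we have $e(\mu_{a,j})\le C(\eta_{a,j}+\eta_{a+2^j,j})$.
\end{lemma}
\begin{proof}
Write $m=2^j$, $\mu=\mu_{a,j}$, $\rho=\rho_{a,j}$, $\rho'=\rho_{a+m,j}$, $\xi=e(\mu)$ and $\eta=e(\rho)+e(\rho')$. We may assume that $\xi>2\eta$. The function
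\[
q:=p_{a+m,j}-p_{a,j}=m\big(z(\mu)+z(\rho')-z(\rho)\big)
\]
then satisfies $\|q\|\le2m\xi$ and $\langle q,z(\mu)\rangle\ge m\xi^2/2$. By \eqref{eq:sep}, it separates $\rho$ and $\rho'$. Comparing with the nearest points of the two supports gives $|q-c_0|\le\osc_\rho q+\osc_{\rho'}q$ on $U$. We apply Lemma \ref{lem:sampling}(ii) with $\Delta=\xi$, integrating against $\mu$ and against $\pi$:
\[
\frac m2\xi^2\le\int(q-c_0)\dd(\mu-\pi)\le\int|q-c_0|\dd(\mu+\pi)\le Cm\xi^{2-\alpha}\eta^\alpha .
\]
Hence $\xi\le C\eta$.
\end{proof}

The second use bounds the growth of $E_n$ over a block. Shorter time scales contribute with geometrically decreasing weights.

\begin{lemma}\label{lem:growth} Let $a,j\ge0$ and $m=2^j$. For $0\le i\le j$, put $D_i:=2^{i-j}\sum_{h=0}^{2^{j-i}}b_{a+h2^i,i}$. Then
\[
\frac{E_{a+m}-E_a}{2m}+F_m(g_a)\le\frac1m\sum_{n=a}^{a+m-1}\varepsilon_n+C2^{-\alpha j/2}+C\sum_{i=0}^j2^{-\alpha(j-i)/2}D_i .
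\]
\end{lemma}
\begin{proof}
Write $\rho=\rho_{a,j}$, $p=p_{a,j}$ and $\eta=\eta_{a,j}$, and note that $b_{a,j}\le D_j$. Apply Lemma \ref{lem:prox}(iii) with $g=g_a$ and $\mu=\mu_{a,j}$. By Lemma \ref{lem:block}, the last term there is at most $CD_j$. It remains to bound the average of $p(x_{n+1})-\min_Up$ over $a\le n<a+m$.

Let $y$ be a point of $\supp\rho$ nearest to $x_{n+1}$. Then $p(y)=\min_Up$, while $g_n(x_{n+1})-g_n(y)\le\varepsilon_n$ by \eqref{eq:herding}. Therefore
\begin{equation}\label{eq:greedy}
p(x_{n+1})-\min_Up\le\varepsilon_n+\osc_\rho(p-g_n)(x_{n+1}).
\end{equation}
Put $n_i:=a+2^i\lfloor2^{-i}(n-a)\rfloor$, so that $n_0=n$ and $n_j=a$. We have the telescoping sum
\begin{equation}\label{eq:chain}
p-g_n=z(\rho_{n,0})+\sum_{i=1}^j\big(p_{n_i,i}-p_{n_{i-1},i-1}\big).
\end{equation}
By Lemma \ref{lem:sampling}(i), the first term contributes at most $CR\eta^\alpha\le C2^{-\alpha j/2}(1+b_{a,j})$ to \eqref{eq:greedy}.

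Fix $1\le i\le j$, and consider the $2^{i-1}$ indices $n$ for which $n_{i-1}$ has a given value $u$. They share the value $v:=n_i$, and $u\in\{v,v+2^{i-1}\}$. For all of them, the $i$th summand in \eqref{eq:chain} is the same function
\[
q=p_{v,i}-p_{u,i-1}=g_v-g_u+2^iz(\rho_{v,i})-2^{i-1}z(\rho_{u,i-1}).
\]
By \eqref{eq:sep}, it separates $\rho_{v,i}$ and $\rho_{u,i-1}$. Let
\[
\Lambda:=\eta_{v,i}+\eta_{v,i-1}+\eta_{v+2^{i-1},i-1}+\eta_{v+2^i,i-1}.
\]
The difference $g_u-g_v$ is either $0$ or $2^{i-1}z(\mu_{v,i-1})$. So Lemma \ref{lem:block} gives $\|q\|\le C2^i\Lambda$ and $e(\mu_{u,i-1})\le C\Lambda$. By Lemma \ref{lem:sampling}(ii), the average of $\osc_\rho q(x_{n+1})$ over these indices is
\[
\int\osc_\rho q\dd\mu_{u,i-1}\le C2^i\Lambda(\Lambda+\eta)^{1-\alpha}\eta^\alpha\le C2^{-\alpha(j-i)/2}\big(2^i\Lambda^2+b_{a,j}\big).
\]
The last step uses $2^{i/2}\eta=2^{-(j-i)/2}b_{a,j}^{1/2}$. The average of $2^i\Lambda^2$ over the possible values of $u$ is at most $C(D_i+D_{i-1})$. Summing over $i$ proves the lemma.
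\end{proof}

\subsection{Convergence Rate}
We can now prove the main result.

\begin{theorem}\label{thm:main} {\em (Convergence in $N$ of $\mu_N$)} Let Assumption \ref{ass} hold. There exist $\beta\in(0,1/4)$ and $C<\infty$, depending only on $d$, $\tau_\pm$, $C_U$, $C_\pi$, $C_k$ and $\diam U$, such that every herding sequence \eqref{eq:herding} satisfies, for all $N\ge1$,
\[
\sup_{\|f\|\le1}\Big|\frac1N\sum_{n=1}^Nf(x_n)-\int_Uf\dd\pi\Big|\le CN^{-1/2-\beta}+\frac CN\Big(\|g_0\|^2+\sum_{n<N}\varepsilon_n\Big)^{1/2}.
\]
In particular, exact herding has worst-case error $O(N^{-1/2-\beta})$.
\end{theorem}
\begin{proof}
Let $T:=E_0+2\sum_{n<N}\varepsilon_n$. Since $Ne(\mu_N)\le\|g_N\|+\|g_0\|$, it suffices to show that
\begin{equation}\label{eq:goal}
E_N\le C\big(T+N^{1-2\beta}\big).
\end{equation}
If $T\ge N$, this follows from Proposition \ref{prop:classical}, so we assume $T<N$. We may also continue the sequence after step $N$ by exact herding, so that $\varepsilon_n=0$ for $n\ge N$. Proposition \ref{prop:classical} gives $E_n\le CN$ for $n\le2N$. Together with Lemma \ref{lem:prox}(ii), this yields
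\begin{equation}\label{eq:crude}
|E_{n+1}-E_n|\le C\sqrt N,\qquad b_{n,i}\le C\sqrt N,\qquad n\le2N,\quad i\ge0 .
\end{equation}
Define the time averages
\[
K_j:=\frac1N\sum_{a<N}F_{2^j}(g_a)\quad(j\ge-1),\qquad\bar b_j:=\frac1N\sum_{a<N}b_{a,j}\quad(j\ge0).
\]
By Lemma \ref{lem:prox}(ii) and Proposition \ref{prop:classical},
\begin{equation}\label{eq:tele}
\bar b_j\le4(K_{j-1}-K_j),\qquad0\le K_j\le K_{-1}\le C .
\end{equation}

Let $J:=\lfloor\frac14\log_2N\rfloor$, $0\le j\le J$ and $m=2^j$. We average Lemma \ref{lem:growth} over $a=0,\dots,N-1$. By \eqref{eq:crude},
\[
\frac1N\sum_{a<N}\frac{E_{a+m}-E_a}{2m}=\frac1{2Nm}\sum_{h<m}(E_{N+h}-E_h)\ge\frac{E_N-E_0}{2N}-\frac{Cm}{\sqrt N}.
\]
Again by \eqref{eq:crude}, the average of $b_{a+h,i}$ is at most $\bar b_i+Cm/\sqrt N$ for each $0\le h\le m$. The average of $D_i$ is thus at most $2\bar b_i+Cm/\sqrt N$. The tolerances contribute at most $N^{-1}\sum_{n<N}\varepsilon_n$. Finally, $m/\sqrt N\le2^{-j}\le2^{-\alpha j/2}$, because $m\le N^{1/4}$. With $G:=(E_N-T)/(2N)$, we obtain
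\begin{equation}\label{eq:hole}
G+K_j\le C_3\Big(2^{-\alpha j/2}+\sum_{i=0}^j2^{-\alpha(j-i)/2}\,\bar b_i\Big),\qquad0\le j\le J .
\end{equation}

By \eqref{eq:tele}, the right-hand side is controlled by the decrements of the sequence $K_j$ on the left, so the hole-filling argument applies. Put
\[
C_4:=\frac{C_3}{1-2^{-\alpha/4}},\qquad L:=\min\Big\{2^{\alpha/4},\,1+\frac1{4C_4}\Big\}>1 .
\]
Multiplying \eqref{eq:hole} by $L^j$ and summing over $j$ gives
\[
G\sum_{j=0}^JL^j+\sum_{j=0}^JL^jK_j\le C_4\Big(1+\sum_{i=0}^JL^i\,\bar b_i\Big).
\]
On the other hand, \eqref{eq:tele} and summation by parts give
\[
\sum_{i=0}^JL^i\,\bar b_i\le4K_{-1}+4(L-1)\sum_{i=0}^{J-1}L^iK_i .
\]
Since $4C_4(L-1)\le1$, the last sum is absorbed on the left. Hence
\[
G\le C_4(1+4K_{-1})L^{-J}\le CN^{-\frac14\log_2L}.
\]
This is \eqref{eq:goal} with $\beta:=\frac18\log_2L\le\alpha/32$.
\end{proof}

The herding rule enters this proof only through Proposition \ref{prop:classical} and the comparison \eqref{eq:greedy}. No derivative of $g_n$ is used, and $g_n$ is never evaluated outside $U$. For this reason, points on the boundary of $U$ need no separate treatment.

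\begin{remark} {\em (Finite candidate sets)} In practice, $g_n$ is minimised over a finite subset of $U$. If this set has fill distance at most $(n+1)^{-1/\gamma}$, then \eqref{eq:holder} allows $\varepsilon_n=C\|g_n\|/(n+1)$. For fixed $g_0$, the recursion in the proof of Proposition \ref{prop:classical} then gives $E_n=O(n)$ by induction. So $\sum_{n<N}\varepsilon_n=O(\sqrt N)$, and the rate $N^{-1/2-\beta}$ holds with candidate sets whose size is polynomial in $n$.
\end{remark}

\section{Herding with Estimated Hyper-parameters}\label{sec:hyper}
We now let the kernel be learnt while the points are generated. Let $k(\theta)$ be the Mat\'ern kernel \eqref{eq:matern}, and let $S\subseteq(0,\infty)^3$ be compact. Let $\tau_-$ and $\tau_+$ be the smallest and largest values of $\nu+d/2$ on $S$. The points are produced in stages $i=0,1,2,\dots$. In stage $i$, we choose an estimate $\widehat\theta_i\in S$, and generate the points $x_n$ with $2^i\le n<2^{i+1}$ by exact herding with the kernel $k(\widehat\theta_i)$, restarted from the zero potential. The estimate may depend in any way on the earlier points and on the values of the integrand there. As in \cite{teckentrup}, the estimates need not converge, and the hyper-parameters need not be identifiable.

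\begin{theorem}\label{thm:hyper} {\em (Convergence in $N$ with estimated hyper-parameters)} Assume
\begin{itemize}
\item[(a)] $U$ and $\pi$ satisfy parts (a) and (b) of Assumption \ref{ass},
\item[(b)] $\widehat\theta_i\in S$ for all $i$,
\item[(c)] $f\in H^{\tilde\tau}(U)$ for some $\tilde\tau>d/2$.
\end{itemize}
Then there exist $\beta>0$, depending only on $U$, $\pi$ and $S$, and $C$, depending also on $\tilde\tau$, such that for all $N\ge1$
\[
\Big|\frac1N\sum_{n=1}^Nf(x_n)-\int_Uf\dd\pi\Big|\le CN^{-(1/2+\beta)r}\|f\|_{H^{\tilde\tau}(U)},\qquad r:=\min\Big\{1,\frac{\tilde\tau-d/2}{\tau_+-d/2}\Big\}.
\]
\end{theorem}
\begin{proof}
All kernels $k(\theta)$ with $\theta\in S$ satisfy Assumption \ref{ass}(c) with the same $\tau_\pm$ and $C_k$. Theorem \ref{thm:main} therefore applies to every stage with the same $\beta$ and $C$.

Suppose first that $\tilde\tau\ge\tau_+$. Then the norm of $f$ in each of the native spaces is at most $C\|f\|_{H^{\tau_+}(U)}$. The sum of $f(x_n)-\int f\dd\pi$ over any initial part of stage $i$ is thus at most $C2^{i(1/2-\beta)}\|f\|_{H^{\tau_+}(U)}$ in absolute value. Summing over $2^i\le N$ gives the claim with $r=1$. This bound holds for the given points and for all functions in $H^{\tau_+}(U)$ simultaneously.

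If $\tilde\tau<\tau_+$, we use band-limited approximation, as in \cite{nww06}. Extend $f$ to $\R^d$ with minimal norm. For $\Omega\ge1$, let $f_\Omega$ be the part of $f$ with frequencies $|\omega|\le\Omega$. Then
\[
\|f_\Omega\|_{H^{\tau_+}(\R^d)}\le C\Omega^{\tau_+-\tilde\tau}\|f\|_{H^{\tilde\tau}(U)},\qquad\sup|f-f_\Omega|\le C\Omega^{d/2-\tilde\tau}\|f\|_{H^{\tilde\tau}(U)}.
\]
We apply the first case to $f_\Omega$, and choose $\Omega^{\tau_+-d/2}=N^{1/2+\beta}$.
\end{proof}

The integrand need not lie in the native space of any of the kernels used. The rate is better than $N^{-1/2}$ whenever $\tilde\tau\ge\tau_+$, and also when the smoothness is slightly overestimated.

\section{Herding with Line Search}\label{sec:line}
The line search variant of \cite{blo} starts from $\rho_1=\delta_{x_1}$. It chooses $x_{n+1}$ to minimise the function $z(\rho_n)$, and sets
\begin{equation}\label{eq:line}
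\rho_{n+1}=(1-\zeta_n)\rho_n+\zeta_n\delta_{x_{n+1}},\qquad\text{with $\zeta_n\in[0,1]$ minimising }e(\rho_{n+1}).
\end{equation}
Herding with $g_0=0$ is the same iteration with $\zeta_n=1/(n+1)$. Line search is optimal at each single step, but its steps are too short to remove the weight of the early points. The proof below adapts the argument of Canon and Cullum \cite{cc} for polytopes.

\begin{theorem}\label{thm:line} {\em (Lower bound for line search)} Let Assumption \ref{ass} hold. Then the iteration \eqref{eq:line}, with any choice of the points $x_n$, satisfies $\limsup_{N\to\infty}N^{1/2}e(\rho_N)>0$.
\end{theorem}
\begin{proof}
We first show that an atom forces a polynomially large error. Let $x\in U$ and $0<r\le1$. Assumption \ref{ass}(a), applied to a linear polynomial vanishing at $x$, gives $y\in U\cap B(x,r)$ with $|y-x|\ge r/(2C_U)$. The balls of radius $r/(4C_U)$ about $x$ and $y$ are disjoint and lie in $B(x,2r)$. By doubling,
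\[
\pi\big(B(x,r/(4C_U))\big)\le(1-c)\,\pi(B(x,2r)).
\]
Iteration gives $\pi(B(x,r))\le C_5r^s$ for some $s>0$ and $C_5\ge1$. Suppose that $\rho(\{x\})\ge w>0$, and take $r=(w/(2C_5))^{1/s}$. Then $\int\varphi_{x,r}\dd(\rho-\pi)\ge w/2$, while $\|\varphi_{x,r}\|\le Cr^{-\nu}$ by Lemma \ref{lem:sobolev}(i). Hence
\begin{equation}\label{eq:atom}
e(\rho)\ge cw^{1+\nu/s}.
\end{equation}
In particular, $e(\delta_x)\ge c$ for all $x\in U$.

Suppose now that $ne(\rho_n)^2\to0$. Since $z(\rho_{n+1})$ is the point of smallest norm on a segment with endpoint $z(\rho_n)$, we have for all large $n$
\[
e(\rho_n)^2-e(\rho_{n+1})^2\ge\zeta_n^2\|z(\delta_{x_{n+1}})-z(\rho_n)\|^2\ge c\zeta_n^2 .
\]
Therefore $\sum_{i\ge n}\zeta_i^2\le Ce(\rho_n)^2$, and
\[
\sum_{n\le i<2n}\zeta_i\le C\big(ne(\rho_n)^2\big)^{1/2}\to0 .
\]
It follows that $\sum_{i<n}\zeta_i=o(\log n)$, and that $\zeta_i\le1/2$ for all $i$ from some $n_0$ on. An atom of $\rho_{n_0}$ of mass $w_0$ has mass at least $w_0\exp(-2\sum_{i<n}\zeta_i)=n^{-o(1)}$ under $\rho_n$. By \eqref{eq:atom}, $e(\rho_n)\ge n^{-o(1)}$, which is a contradiction.
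\end{proof}

\section{Conclusions and Discussion}\label{sec:dis}
For kernels with a Sobolev native space and doubling targets, Theorems \ref{thm:main} and \ref{thm:line} give
\[
e(\mu_N)=O(N^{-1/2-\beta})\quad\text{with equal weights},\qquad e(\rho_N)\ne o(N^{-1/2})\quad\text{with line search}.
\]
This answers the question of whether herding beats Monte Carlo for this class, which contains all Mat\'ern kernels on bounded Lipschitz domains. It also gives a rigorous form of the ordering of the two step size rules observed in \cite{blo}. By Theorem \ref{thm:hyper}, the improvement survives the estimation of hyper-parameters.

We comment on the size of the exponent. For the uniform measure on a cube, no rule with $N$ points has worst-case error smaller than $cN^{-\tau/d}$ on $H^\tau(U)$ \cite{novak}. The following conclusions can be drawn.
\begin{itemize}
\item The rate $N^{-1}$ of the finite-dimensional theory is impossible when $\tau<d$.
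\item Necessarily $\beta\le\tau/d-1/2$, so no positive exponent works for all $\tau>d/2$. A statement for the whole class must let $\beta$ depend on the parameters.
\item Our exponent is far below this upper limit, and it depends on $C_k$, as is typical of hole-filling arguments. We have not determined the best exponent, nor whether this dependence is needed.
\end{itemize}

The Sobolev structure is used in the proof of Theorem \ref{thm:main} only through Lemma \ref{lem:sampling} and the bound on $R$. The theorem therefore extends to any setting in which that sampling inequality holds. We have not established it for Gaussian kernels, for separable Mat\'ern kernels in dimension $d\ge2$, or for targets with unbounded support, and our results make no claim in those cases.

\end{document}
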